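\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\fcLP}{\operatorname{fc_{LP}}}
\newcommand{\fcSDP}{\operatorname{fc_{SDP}}}
\newcommand{\LPrk}{\operatorname{rk_{LP}}}
\newcommand{\SDPrk}{\operatorname{rk_{SDP}}}
\newcommand{\nnrk}{\operatorname{rk_{+}}}
\newcommand{\psdrk}{\operatorname{rk_{psd}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\sep}{sep}
\newcommand{\SC}{\textnormal{\textsf{SparsestCut}}}
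\newcommand{\MC}{\textnormal{\textsf{MaxCut}}}
\newcommand{\XOR}{\textnormal{\textsf{Max-3-XOR}}}

\title{Strong reductions without duality,\\
  and a short proof of hardness for \SC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give simpler proofs of (1) the reduction theorem of Braun,
  Pokutta, and Roy for LP and SDP formulations, including its
  fractional version, and (2) its leading application, the LP-hardness
  and SDP-hardness of \SC{} on supply graphs of treewidth \(2\).

  The first proof reweights a signed measure. It uses no duality and
  covers LPs and SDPs at once. The second rests on one inequality that
  holds for all cuts and telescopes. It also closes a gap in the
  original SDP argument and raises the SDP inapproximability factor
  from \(16/15\) to \(12/11\).
\end{abstract}

\section{Introduction}

Lower bounds on the size of linear and semidefinite programs are hard
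to prove from scratch, so most of them are obtained by reduction from
a few base problems. Braun, Pokutta, and Roy \cite{BPR} showed that
such a reduction need not be affine. The slack of the target problem
may be multiplied by one nonnegative matrix and shifted by another, at
a cost governed by the ranks of the two matrices. This reduction
theorem is the main result of their paper, where it appears in three
forms \cite[Theorems~2.22, 3.2, and~4.6]{BPR}.%
\footnote{Numbering and comments refer to the arXiv version of
December 2015.}
Its leading application \cite[Theorem~6.1]{BPR} is that \SC{} on
supply graphs of treewidth \(2\) has no small LP with approximation
factor \(2-\varepsilon\), and no small SDP with factor
\(16/15-\varepsilon\).

We reprove all four statements at full strength. The proof of the
reduction theorem is self-contained. For \SC{} we quote only the
hardness of the base problems \MC{} and \XOR{}, and prove every step
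from there on. The other applications in \cite{BPR} are not treated
here.

\subsection*{Related Work}

Affine reductions are due to \cite{BPZ}. The proof of the general
reduction theorem in \cite{BPR} turns a formulation into a matrix
factorization by a version of Yannakakis's theorem \cite{Yan},
manipulates the factorization, and turns it back. The first step needs
Farkas's lemma for LPs. For SDPs, a case not written out there, it
needs conic duality together with care about strict feasibility. Our
proof keeps the tensor product that bounds the psd rank of an
entrywise product (see \cite{FGPRT}). It borrows two devices from work
on hierarchies: reweighting a pseudo-distribution \cite{BKS}, and
pushing it forward along a reduction \cite{Tul,HNW}.

The reduction from \MC{} to \SC{} on \(K_{2,n}\) is from
\cite{CK,CKR}. Gupta, Talwar, and Witmer \cite{GTW} amplified it by a
powering operation, related to the flow-cut gap construction of
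\cite{LR}. We use their powering operation and their completeness
argument. Soundness is imported in \cite{BPR} from
\cite[Lemmas~4.3 and~4.7]{GTW}, which maintain separate bounds for
cuts that do and do not separate the two terminals. For SDPs,
\cite{BPR} first reduces to \MC{} by a \(20\)-edge gadget from
\cite{TSSW}.

The base problems were shown to be hard in \cite{CLRS,LRS}. The size
bounds have since been improved in \cite{KMR} for LPs, and in the
recent preprint \cite{KL} for SDPs.

\subsection*{Contribution}

\begin{description}
\item[\normalfont\emph{Reductions without duality.}]
  We write down the new formulation as one block diagonal matrix and
  verify it directly. No factorization theorem is involved, and the LP
  case is the case of diagonal blocks.

\item[\normalfont\emph{One inequality for soundness.}]
  We add to the demand of a cut the indicator that it separates the
  terminals. The resulting quantity satisfies a single bound for all
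  cuts, and the induction step for powering takes three lines
  (Lemma~\ref{lem:sound}).

\item[\normalfont\emph{A direct SDP reduction.}]
  Supply graphs of treewidth \(2\) can enforce order constraints
  between vertices at no cost. With these, an equation is encoded by
  nine demand pairs, and the detour through \MC{} disappears. This
  also closes a gap. The proof of \cite[Theorem~7.1]{BPR}, on which
  the SDP bound for \SC{} rests there, starts from a system of
  equations \(x_i+x_j+x_k=0\) with optimum close to \(1/2\). But the
  zero assignment satisfies every such system. We neither use nor
  reprove that theorem about \MC{}: our encoding handles both
  right-hand sides. See Table~\ref{tab:results}.
\end{description}

\begin{table}[ht]
  \centering\small
  \begin{tabular}{lcccc}
    Problem & Factor & Source & Paradigm & Factor stated in \cite{BPR}
    \\ \hline
    \(\SC(N,2)\) & \(2-\varepsilon\) & \MC & LP & \(2-\varepsilon\) \\
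    \(\SC(N,2)\) & \(12/11-\varepsilon\) & \XOR & SDP
    & \(16/15-\varepsilon\)
  \end{tabular}
  \caption{\label{tab:results}The inapproximability results proved
    here.}
\end{table}

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the model and states the two quoted
lower bounds. Section~\ref{sec:red} proves the reduction theorem, and
Section~\ref{sec:frac} reads off its fractional form.
Section~\ref{sec:sc} treats \SC{}.

\section{Preliminaries}
\label{sec:prelim}

We work in the model of \cite{BPZ,BPR}. A \emph{cut} of a vertex set
\(V\) is a function \(f\colon V\to\{0,1\}\). For weights \(w\) on the
unordered pairs of \(V\), the weight cut by \(f\) is
\[
  w[f] \coloneqq \sum_{\{u,v\}} w(u,v)\,|f(u)-f(v)| .
\]
Note that \(w[1-f]=w[f]\).

\subsection{Optimization problems}

An optimization problem has instances \(\I\), feasible solutions
\(s\in\Sol\) common to all instances, and a measure \(\val_\I(s)\). We
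put \(\tau=1\) for maximization and \(\tau=-1\) for minimization.

\begin{definition}[\(\SC(N,k)\)]
  This is the minimization problem with
  \begin{description}
  \item[instances] nonnegative capacities \(c\) and demands \(d\) on
    the pairs of \([N]\), where the support of \(c\), called the
    \emph{supply graph}, has treewidth at most \(k\);
  \item[feasible solutions] the cuts \(f\) of \([N]\);
  \item[measure] the ratio \(c[f]/d[f]\), read as \(\infty\) if
    \(d[f]=0\).
  \end{description}
\end{definition}

The maximization problems \(\MC(n)\) and \(\XOR(n)\) have the feasible
solutions \(x\in\{0,1\}^n\). An instance is a probability distribution
on constraints, and the measure is the probability that \(x\)
satisfies a random constraint. The constraints are \(x_i\ne x_j\) for
\MC{}, and \(x_i+x_j+x_k\equiv\beta \pmod 2\) with \(\beta\in\{0,1\}\)
for \XOR{}. The indices in a constraint are distinct.

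\subsection{Nonnegativity problems}

Let \(M\) be a real matrix with rows indexed by instances \(\I\) and
columns indexed by solutions \(s\in\Sol\).

\begin{definition}[Proof of nonnegativity]
  A \emph{proof} for \(M\) consists of a set \(K\), points
  \(p_s\in K\), and affine functions \(w_\I\) that are nonnegative on
  \(K\) and satisfy \(w_\I(p_s)=M(\I,s)\). It is an \emph{LP proof of
  size \(r\)} if \(K=\{p \mid Ap\le b\}\) is given by \(r\)
  inequalities. It is an \emph{SDP proof of size \(r\)} if \(K\) is
  the set of psd matrices in an affine space of symmetric
  \(r\times r\) matrices. The least sizes are \(\fcLP(M)\) and
  \(\fcSDP(M)\), which are \(\infty\) if there is no proof.
\end{definition}

\begin{definition}[Ranks]
  The rank \(\SDPrk M\) is the least \(r\) for which
  \begin{equation}
    \label{eq:fact}
    M(\I,s)=\Tr[A_\I B_s]+u_\I
  \end{equation}
  with psd \(r\times r\) matrices \(A_\I,B_s\) and numbers
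  \(u_\I\ge0\). Requiring \(u_\I=0\) defines \(\psdrk M\). Requiring
  all matrices to be diagonal turns these two ranks into \(\LPrk M\)
  and \(\nnrk M\), respectively.
\end{definition}

\subsection{LP and SDP formulations}

Let \(\Prob\) be an optimization problem, and let the
\emph{guarantees} \(C\) and \(S\) be real functions of the instance.
Call \(\I\) \emph{sound} if \(\tau\OPT(\I)\le\tau S(\I)\). The
\emph{slack matrix} has the row
\[
  s\mapsto \tau\,[C(\I)-\val_\I(s)]
\]
for each sound \(\I\). A \emph{\((C,S)\)-approximate formulation} of
\(\Prob\) is a proof for this matrix. In other words, it is a
relaxation on which no sound instance attains a value better than
\(C(\I)\). The least sizes are written \(\fcLP(\Prob,C,S)\) and
\(\fcSDP(\Prob,C,S)\).

\subsection{Base hard problems}

\begin{theorem}
  \label{thm:base}
  For fixed \(0<\delta<1/4\) and all large \(n\),
  \begin{align}
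    \label{eq:base-LP}
    \fcLP(\MC(n),\,1-\delta,\,1/2+\delta) &\ge 2^{n^{\Omega(1)}},\\
    \label{eq:base-SDP}
    \fcSDP(\XOR(n),\,1-\delta,\,1/2+\delta)
    &\ge n^{\Omega(\log n/\log\log n)} .
  \end{align}
\end{theorem}

Bound \eqref{eq:base-LP} is the lifting theorem of \cite{KMR} applied
to the Sherali--Adams gaps of \cite{CMM}. It strengthens the bound
\(n^{\Omega(\log n/\log\log n)}\) of \cite{CLRS} used in \cite{BPR}.
Bound \eqref{eq:base-SDP} is \cite[Theorem~6.4]{LRS} applied to the
sum-of-squares gaps of \cite{Gri,Sch}. In \cite[Theorem~2.1]{KL} it is
strengthened to \(2^{\Omega(n/\log^2 n)}\). (These papers linearize
all instances, not only the sound ones. This changes the size by at
most \(O(n^3)\), as one may add a coordinate in \([0,1]\) for every
possible constraint.)

\section{Reductions with distortion}
\label{sec:red}

\begin{definition}[Reduction, \cite{BPR}]
  A \emph{reduction} from a matrix \(M\) to a matrix \(M'\) consists
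  of a map \(\I\mapsto\I^*\) of rows, a map \(s\mapsto s^*\) of
  columns, and nonnegative matrices \(M_1,M_2\) with
  \begin{equation}
    \label{eq:red}
    M(\I,s)=M'(\I^*,s^*)\,M_1(\I,s)+M_2(\I,s).
  \end{equation}
\end{definition}

\begin{theorem}[Reduction theorem]
  \label{thm:red}
  For every reduction from \(M\) to \(M'\),
  \begin{align*}
    \fcLP(M) &\le \LPrk M_2+\LPrk M_1+\nnrk M_1\cdot\fcLP(M'),\\
    \fcSDP(M) &\le \SDPrk M_2+\SDPrk M_1+\psdrk M_1\cdot\fcSDP(M').
  \end{align*}
\end{theorem}

This is \cite[Theorem~2.22]{BPR}. A reduction between optimization
problems is required to map sound instances to sound instances
(\emph{soundness}) and to satisfy \eqref{eq:red} for the slacks
(\emph{completeness}). It is therefore a reduction between the slack
matrices, and Theorem~\ref{thm:red} for these is
\cite[Theorem~3.2]{BPR}.

We first restate what a proof is. For a finitely supported
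\(\lambda\colon\Sol\to\R\), possibly with negative values, and a
scalar or matrix function \(\Phi\) on \(\Sol\), write
\(\langle\lambda,\Phi\rangle\coloneqq\sum_s\lambda(s)\Phi_s\). Call a
family of psd matrices \((X_s)_{s\in\Sol}\) a \emph{certificate} for
\(M\) if, for all \(\lambda\) and \(\I\),
\begin{equation}
  \label{eq:cert}
  \langle\lambda,1\rangle\ge0
  \quad\text{and}\quad
  \langle\lambda,X\rangle\succeq0
  \qquad\Longrightarrow\qquad
  \langle\lambda,M(\I,\cdot)\rangle\ge0 .
\end{equation}

\begin{lemma}
  \label{lem:cert}
  A matrix has an SDP proof of size \(r\) if and only if it has a
  certificate of \(r\times r\) matrices. The same holds for LP proofs
  and diagonal certificates.
\end{lemma}
\begin{proof}
Given a proof, take \(X_s=p_s\) for an SDP and
\(X_s=\operatorname{diag}(b-Ap_s)\) for an LP. Suppose
\(\langle\lambda,X\rangle\succeq0\). If \(\langle\lambda,1\rangle=1\),
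then the affine combination \(\langle\lambda,p\rangle\) lies in \(K\),
and the value of \(w_\I\) there is
\(\langle\lambda,M(\I,\cdot)\rangle\). This gives \eqref{eq:cert}, by
scaling, whenever \(\langle\lambda,1\rangle>0\). If
\(\langle\lambda,1\rangle=0\), add \(t>0\) to one value of \(\lambda\)
and let \(t\to0\).

Given a certificate, let \(L\) be the affine hull of the points
\(p_s\coloneqq X_s\), and let \(K\) be the set of psd matrices in
\(L\). Define \(w_\I(\langle\lambda,X\rangle)\coloneqq
\langle\lambda,M(\I,\cdot)\rangle\) for \(\langle\lambda,1\rangle=1\).
This is well defined: if \(\lambda\) and \(\lambda'\) give the same
point, apply \eqref{eq:cert} to \(\pm(\lambda-\lambda')\). It is
affine on \(L\), and nonnegative on \(K\) by \eqref{eq:cert}. If the
\(X_s\) are diagonal, then \(K\) is cut out of \(L\) by \(r\) linear
inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
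Let \(X\) be a certificate for \(M'\), and let
\(M_1(\I,s)=\Tr[A_\I B_s]\) be a psd factorization. Let \(Y_s\) and
\(Z_s\) be the column factors in factorizations \eqref{eq:fact} of
\(M_1\) and \(M_2\). Choose all of them of least size, and diagonal in
the LP case. By Lemma~\ref{lem:cert} it suffices to show that the
block diagonal matrices
\[
  W_s\coloneqq Z_s\oplus Y_s\oplus(B_s\otimes X_{s^*})
\]
form a certificate for \(M\).

Fix \(\I\), and suppose \(\langle\lambda,1\rangle\ge0\) and
\(\langle\lambda,W\rangle\succeq0\). A product of two psd matrices has
nonnegative trace, so the first two blocks give
\(\langle\lambda,M_2(\I,\cdot)\rangle\ge0\) and
\(\langle\lambda,M_1(\I,\cdot)\rangle\ge0\). Define weights on the
columns of \(M'\) by
\[
  \mu(s')\coloneqq\sum_{s\colon s^*=s'}\lambda(s)\,M_1(\I,s).
\]
We have just seen that \(\langle\mu,1\rangle\ge0\). Writing
\(A_\I=\sum_j a_ja_j^{\mathsf T}\), the third block gives
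\[
  \langle\mu,X\rangle
  =\sum_j (a_j\otimes\mathrm{Id})^{\mathsf T}
  \Bigl(\sum_s\lambda(s)\,B_s\otimes X_{s^*}\Bigr)
  (a_j\otimes\mathrm{Id})\succeq0 .
\]
As \(X\) is a certificate, \eqref{eq:red} yields
\(\langle\lambda,M(\I,\cdot)\rangle
=\langle\mu,M'(\I^*,\cdot)\rangle
+\langle\lambda,M_2(\I,\cdot)\rangle\ge0\).
\end{proof}

\section{Fractional optimization problems}
\label{sec:frac}

Suppose the measure is a ratio \(\val^n_\I/\val^d_\I\). A formulation
in the sense of \cite[Section~4]{BPR} represents the numerator and
denominator of each sound instance by affine functions \(w^n_\I\) and
\(w^d_\I\). Both \(\tau[C(\I)w^d_\I-w^n_\I]\) and \(w^d_\I\) must be
nonnegative on the feasible region. This is the same as a proof for
the slack matrix with the two rows
\[
  s\mapsto\tau\,[C(\I)\val^d_\I(s)-\val^n_\I(s)]
  \qquad\text{and}\qquad
  s\mapsto\val^d_\I(s)
\]
for each sound \(\I\). A reduction between fractional problems
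preserves soundness and satisfies \eqref{eq:red} for each kind of row,
with matrices \(M_1^{(n)},M_2^{(n)}\) for the first kind and
\(M_1^{(d)},M_2^{(d)}\) for the second. It is thus again a reduction
between slack matrices, and we obtain \cite[Theorem~4.6]{BPR}.

\begin{corollary}
  For a reduction between fractional problems, the formulation
  complexities satisfy both inequalities of Theorem~\ref{thm:red} with
  \[
    M_1=\begin{bmatrix}M_1^{(n)}\\ M_1^{(d)}\end{bmatrix},
    \qquad
    M_2=\begin{bmatrix}M_2^{(n)}\\ M_2^{(d)}\end{bmatrix}.
  \]
\end{corollary}

For \SC{} with constant guarantees, an instance \((c,d)\) is sound if
\(c[f]\ge S\,d[f]\) for all \(f\). Its row of the first kind is
\(c[f]-C\,d[f]\). We call this its \emph{slack}, and will use only
these rows.

\section{\texorpdfstring{\SC}{SparsestCut} with supply graph of
  treewidth two}
\label{sec:sc}

\begin{theorem}[LP/SDP hardness for \SC]
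  \label{thm:sc}
  Fix constants \(C,S>0\). For all large \(N\),
  \begin{align*}
    \fcLP(\SC(N,2),C,S) &\ge 2^{N^{\Omega(1)}}
    &&\text{if } S/C<2,\\
    \fcSDP(\SC(N,2),C,S) &\ge N^{\Omega(\log N/\log\log N)}
    &&\text{if } S/C<12/11 .
  \end{align*}
\end{theorem}

This contains \cite[Theorem~6.1]{BPR}, which asserts the bound
\(N^{\Omega(\log N/\log\log N)}\) for guarantees with
\(S/C=(2-\varepsilon)/(1+\varepsilon)\) and
\(S/C=(16/15-\varepsilon)/(1+4\varepsilon/5)\), respectively. The
larger LP size is due entirely to \cite{KMR}. Likewise, using
\cite{KL} in place of \eqref{eq:base-SDP} gives \(2^{N^{\Omega(1)}}\)
for SDPs.

\subsection{The base graph}

Both bounds use the same graph \(F\). Its vertices are two
\emph{terminals} \(\top,\bot\), the numbers \(i\in[n]\), and vertices
\(y_{ij},z_{ij}\) for all ordered pairs \(i\ne j\). Each vertex \(v\)
is given a path \(P(v)\) through it:
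\begin{align*}
  P(\top)=P(\bot)&=(\top,\bot), & P(y_{ij})&=(\top,y_{ij},i,\bot),\\
  P(i)&=(\top,i,\bot), & P(z_{ij})&=(\top,i,z_{ij},\bot).
\end{align*}
The graph \(F\) is the union of these paths. It has
\(1+2n+4n(n-1)\le4n^2\) edges.

For a cut \(f\) put \(\sep(f)\coloneqq|f(\top)-f(\bot)|\). Call \(f\)
\emph{monotone} if
\[
  f(\top)=1,\qquad f(\bot)=0,\qquad
  f(z_{ij})\le f(i)\le f(y_{ij})\quad\text{for all } i\ne j .
\]
A monotone cut cuts exactly one edge of each path \(P(v)\). Every
\(x\in\{0,1\}^n\) extends to a monotone cut \(\hat x\) by
\[
  \hat x(i)=x_i,\qquad
  \hat x(y_{ij})=\max(x_i,1-x_j),\qquad
  \hat x(z_{ij})=\min(x_i,1-x_j).
\]

Let the demand \(d\) be any probability distribution on pairs of
vertices of \(F\). Let \(\mathbf v\) be a uniformly random endpoint of
a pair drawn from \(d\), and define the capacities
\[
  c(e)\coloneqq\Pr[\,e\text{ is an edge of }P(\mathbf v)\,].
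\]
Then \(c[f]\) is the expected number of cut edges on \(P(\mathbf v)\).
In particular \(c[f]\ge\sep(f)\) for all \(f\), and \(c[f]=1\) for
monotone \(f\).

\begin{lemma}
  \label{lem:local}
  If \(d[g]\le\sigma\) for all monotone cuts \(g\), then every cut
  \(f\) of \(F\) satisfies
  \[
    d[f]+\sep(f)\le\sigma\sep(f)+c[f].
  \]
\end{lemma}
\begin{proof}
Call \(v\) \emph{bad} if \(f\) cuts more than \(\sep(f)\) edges of
\(P(v)\). By parity the excess is then at least \(2\), so
\(2\Pr[\mathbf v\text{ is bad}]\le c[f]-\sep(f)\).

We may assume \(f(\top)=1\). If \(f(\bot)=1\), let \(g\) be the
constant \(1\). If \(f(\bot)=0\), let \(g\) be the monotone cut
obtained from \(f\) by resetting to \(f(i)\) each \(y_{ij}\) or
\(z_{ij}\) that violates its inequality; along the path of such a
vertex \(f\) reads \(1,0,1,0\). In both cases
\(d[g]\le\sigma\sep(f)\), and \(g\) differs from \(f\) only at bad
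vertices. A union bound over the two endpoints of a demand pair gives
\(d[f]\le d[g]+2\Pr[\mathbf v\text{ is bad}]\), and the claim follows.
\end{proof}

\subsection{Powering}

\begin{definition}[Powering, after \cite{GTW}]
  Let \(F_0\) be the single edge \(\top\bot\), with capacity
  \(c_0=1\) and demand \(d_0=0\). To obtain
  \((F_{l+1},c_{l+1},d_{l+1})\), start from \(F\) with its terminals,
  with demand \(d\) and zero capacity. For each edge \(e\) of \(F\)
  add a copy of \(F_l\), with capacities and demands multiplied by
  \(c(e)\), and identify the edge \(\top\bot\) of the copy with \(e\)
  in an orientation fixed in advance.
\end{definition}

For a cut \(f\) of \(F_{l+1}\), let \(f_e\) be its restriction to the
copy on \(e\). Then
\begin{equation}
  \label{eq:rec}
  c_{l+1}[f]=\sum_e c(e)\,c_l[f_e],\qquad
  d_{l+1}[f]=d[f]+\sum_e c(e)\,d_l[f_e],\qquad
  c[f]=\sum_e c(e)\sep(f_e).
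\end{equation}
The graph \(F_l\) does not depend on \(d\), and it contains the
support of \(c_l\). For \(l\ge1\) it is built from a triangle by
repeatedly joining a new vertex to both ends of an edge. Hence it has
treewidth \(2\) and no more vertices than edges, of which there are at
most \((4n^2)^l\).

\begin{lemma}[Completeness]
  \label{lem:complete}
  For every monotone cut \(g\) of \(F\) and every \(l\ge0\) there is a
  cut \(g^l\) of \(F_l\), independent of \(d\), with
  \[
    \sep(g^l)=1,\qquad c_l[g^l]=1,\qquad d_l[g^l]=l\,d[g].
  \]
\end{lemma}
\begin{proof}
Let \(g^0\) separate the terminals. Let \(g^{l+1}\) equal \(g\) on
\(F\). On the copy at an edge not cut by \(g\), let it be constant. On
the copy at a cut edge, let it be whichever of \(g^l\) and \(1-g^l\)
matches \(g\) at the ends. The cut edges have total capacity
\(c[g]=1\), so the claim follows from \eqref{eq:rec} by induction.
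\end{proof}

\begin{lemma}[Soundness]
  \label{lem:sound}
  If \(d[g]\le\sigma\) for all monotone cuts \(g\) of \(F\), then
  every cut \(f\) of \(F_l\) satisfies
  \[
    d_l[f]+\sep(f)\le(1+l\sigma)\,c_l[f].
  \]
\end{lemma}
\begin{proof}
First, \(c_l[f]\ge\sep(f)\) for all \(l\), since \eqref{eq:rec} gives
inductively \(c_{l+1}[f]\ge c[f]\ge\sep(f)\). The claim holds with
equality for \(l=0\). By \eqref{eq:rec}, Lemma~\ref{lem:local}, and
induction,
\begin{align*}
  d_{l+1}[f]+\sep(f)
  &\le\sigma\sep(f)+\sum_e c(e)\bigl(d_l[f_e]+\sep(f_e)\bigr)\\
  &\le\sigma\,c_{l+1}[f]+(1+l\sigma)\sum_e c(e)\,c_l[f_e]\\
  &=\bigl(1+(l+1)\sigma\bigr)\,c_{l+1}[f].\qedhere
\end{align*}
\end{proof}

\subsection{Encoding equations}

For each equation \(E\colon x_i+x_j+x_k\equiv\beta\) fix a cyclic
order of its indices. For each of the three rotations \((i,j,k)\) take
the pairs
\[
  \{y_{ij},j\},\ \{y_{ij},k\},\ \{i,\bot\}\quad\text{if }\beta=0,
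  \qquad\qquad
  \{z_{ij},j\},\ \{z_{ij},k\},\ \{i,\top\}\quad\text{if }\beta=1 .
\]
These are the nine \emph{pairs of \(E\)}. Let \(t_E(x)\) be the number
of variables of \(E\) whose value differs from \(\beta\). Then \(x\)
satisfies \(E\) exactly when \(t_E(x)\) is even.

\begin{lemma}
  \label{lem:gadget}
  The cut \(\hat x\) separates \(6,5,6,3\) pairs of \(E\) when
  \(t_E(x)=0,1,2,3\), respectively. No monotone cut that equals \(x\)
  on \([n]\) separates more.
\end{lemma}
\begin{proof}
Complementing all values and exchanging \(\top\) with \(\bot\) and
\(y\) with \(z\) swaps the two values of \(\beta\), so let
\(\beta=0\). Consider one rotation \((i,j,k)\). If \(x_i=1\), then
monotonicity forces the value \(1\) at \(y_{ij}\), and \(3-x_j-x_k\)
of the three pairs are separated. If \(x_i=0\), then the maximum is
\(2\) when \(x_j=x_k\) and \(1\) otherwise, and it is attained by the
value \(1-x_j\) at \(y_{ij}\). For \(t_E(x)=0,1,2,3\) the three
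rotations therefore contribute \(2+2+2\), \(3+1+1\), \(2+2+2\), and
\(1+1+1\).
\end{proof}

\subsection{The reductions}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Constants \(0<\delta<1/4\), \(\sigma>0\), and an integer \(l\ge1\) are
chosen below. Put
\[
  n\coloneqq\bigl\lfloor N^{1/(2l)}/2\bigr\rfloor,
  \qquad
  \theta\coloneqq\frac SC\Bigl(\sigma+\frac1l\Bigr).
\]
Then \(F_l\) has at most \(N\) vertices. We pad it with isolated
vertices, on which we extend cuts by \(0\).

To each sound instance \(\I\) of the base problem we will assign a
distribution \(d\) with \(d[g]\le\sigma\) for all monotone \(g\). The
reduction is
\[
  \I^*\coloneqq\Bigl(c_l,\ \frac{d_l}{S(1+l\sigma)}\Bigr),
  \qquad
  x^*\coloneqq\hat x^{\,l}.
\]
By Lemma~\ref{lem:sound}, \(\I^*\) is a sound instance of
\(\SC(N,2)\). By Lemma~\ref{lem:complete}, \(x^*\) does not depend on
\(\I\), and the slack of \(\I^*\) at \(x^*\) is
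\[
  M'(\I^*,x^*)=1-\frac{C\,l\,d[\hat x]}{S(1+l\sigma)}
  =1-\frac{d[\hat x]}{\theta}.
\]

\emph{The LP bound.}
Let \(\I\) be an instance of \(\MC(n)\) with optimum at most
\(\sigma\coloneqq1/2+\delta\), and let \(d\) be its distribution on
pairs of \([n]\). Then \(d[g]\le\sigma\) for all \(g\), and
\(d[\hat x]=\val_\I(x)\). As \(S/C<2\), we can choose \(\delta\) small
and \(l\) large so that \(\theta\le1-\delta\). Now
\[
  1-\delta-\val_\I(x)=\theta\,M'(\I^*,x^*)+(1-\delta-\theta)
\]
is a reduction with constant matrices \(M_1\) and \(M_2\).
Theorem~\ref{thm:red} gives
\[
  \fcLP(\MC(n),\,1-\delta,\,1/2+\delta)\le\fcLP(\SC(N,2),C,S).
\]

\emph{The SDP bound.}
Let \(\I\) be an instance of \(\XOR(n)\) with optimum at most
\(1/2+\delta\). Let \(d\) draw an equation \(\mathbf E\) from \(\I\)
and then one of its nine pairs uniformly. By Lemma~\ref{lem:gadget},
every monotone \(g\) has \(9\,d[g]\le5+\OPT(\I)\), so we may take
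\(\sigma\coloneqq11/18+\delta/9\). The same lemma gives
\[
  9\,d[\hat x]=3+3\val_\I(x)+2\Pr[t_{\mathbf E}(x)=1].
\]
As \((S/C)\cdot11/18<2/3\), we can choose \(\delta\) small and \(l\)
large so that \(3\theta\le2-\delta\). Now
\[
  1-\delta-\val_\I(x)
  =3\theta\,M'(\I^*,x^*)
  +\underbrace{(2-\delta-3\theta)
    +\tfrac23\Pr[t_{\mathbf E}(x)=1]}_{M_2(\I,x)}
\]
is a reduction with the constant matrix \(M_1=3\theta\). The
probability equals
\(\sum_E\Pr_\I[\mathbf E=E]\cdot\mathbf 1[t_E(x)=1]\), a sum of at
most \(n^3\) nonnegative matrices of rank at most one. Hence
\(\SDPrk M_2\le n^3\), and Theorem~\ref{thm:red} gives
\[
  \fcSDP(\XOR(n),\,1-\delta,\,1/2+\delta)
  \le n^3+\fcSDP(\SC(N,2),C,S).
\]

Since \(n=N^{\Omega(1)}\), both claims follow from
Theorem~\ref{thm:base}.
\end{proof}

\end{document}
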